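\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\fE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\bm{\beta}}
\newcommand{\te}{\bm{\theta}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\title{All Order Accuracy of the Iterated Perturbation Bootstrap\\ in Heteroscedastic Regression M-Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the regression model $y_i=\x_i'\be+\epsilon_i$ with fixed design and independent, non-identically distributed errors, the wild and perturbation bootstraps are known to be second order correct. The usual route to arbitrary order is blocked, because the Edgeworth expansion of a studentized M-estimator contains coefficients that cannot be estimated. We show that every order is nevertheless attained. With Poisson perturbations, $k$ rounds of bootstrap calibration give coverage error $O(h^{(k+1)/2})$ for one-sided intervals and $O(h^{k+1})$ for symmetric intervals and Wald regions. Here $h$ is the largest leverage and the design is arbitrary. The same holds for Efron's resampling of pairs if $n$ is at most a power of $1/h$, and there is a version for general estimating equations. The reason is a transfer theorem: a regular procedure that is accurate under IID sampling from mixtures of the individual laws is automatically as accurate for the heterogeneous sample. In contrast, the coverage error of the wild bootstrap remains of exact order $n^{-1}$ however often it is iterated.
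\end{abstract}

\noindent\textbf{Keywords:} M-Estimation, Perturbation Bootstrap, Iterated Bootstrap, Heteroscedasticity, Edgeworth Expansion, Polarization, Wild Bootstrap.

\section{Introduction}

Suppose that the responses $y_1,\dots,y_n$ follow the linear model
\begin{equation}\label{model}
y_i=\x_i'\be+\epsilon_i,\qquad i=1,\dots,n,
\end{equation}
with non-random design vectors $\x_i\in\R^p$ and independent errors. Each error has its own unknown law, subject to $\E\psi(\epsilon_i)=0$ for a given score function $\psi$. The M-estimator of $\be$ is the root of $\sum_i\x_i\psi(y_i-\x_i'\te)$. We ask how close to its nominal level a bootstrap confidence set based on this estimator can be.

For independent and identically distributed (IID) data the answer is classical. Bootstrapping a studentized statistic removes the $n^{-1/2}$ term of its Edgeworth expansion (EE); see Hall (1992), and Lahiri (1992) for regression M-estimators. Applying the bootstrap to its own output removes a further term each time [Hall (1986), Beran (1987, 1988), Hall and Martin (1988)]. McCarthy et al.\ (2018) analyze the double bootstrap for regression with IID pairs $(\x_i,y_i)$.

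For non-IID data the theory has been confined to the first few orders. Wu (1986) proposed the wild bootstrap, whose second order properties were studied by Liu (1988) and Mammen (1993). Liu (1988) and Liu and Singh (1995) found that Efron's bootstrap keeps its first and second order properties in some non-IID models. Das and Lahiri (2019) proved that the perturbation bootstrap of Jin, Ying and Wei (2001), suitably studentized, is second order correct for M-estimators in \eqref{model}.

Beyond that point there are individual results, obtained by computing the next term. Chen (1993) gave a Bartlett correction of empirical likelihood for the whole least squares vector; see also Mykland (1995). Djogbenou, MacKinnon and Nielsen (2019) showed that skewness prevents the wild cluster bootstrap from reaching two-sided error $o(n^{-1})$. Gafarov and Ura (2026) reached $o(n^{-1})$ for least squares with an explicit critical value. They also reported finding no conditions for a refinement by the pairs bootstrap that allow discrete regressors and non-identical laws.

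There is a reason to doubt that such computations can continue. From order $n^{-3/2}$ on, the EE of a studentized statistic involves quantities such as $n^{-1}\sum_i(\E\epsilon_i^2)^2$. With one observation from each law these have no consistent estimator, so no resampling scheme can reproduce them.

In this paper we prove that they need not be reproduced. We iterate the perturbation bootstrap with Poisson weights, or the ordinary pairs bootstrap, exactly as if the data were IID. The inestimable terms then cancel, and every round gains as much as in the IID theory. The bounds are uniform over designs and depend on the design only through its largest leverage. To our knowledge this is the first result of arbitrary order under heteroscedasticity of unknown form. The choice of scheme matters: the wild bootstrap, which was designed for this model, does not improve under iteration.

The cancellation comes from convexity. Every mixture of the laws of the pairs $(\x_i,y_i)$ has the same parameter $\be$, so a good IID procedure is accurate under all these mixtures. Its coverage under the fixed design is obtained from its coverage under the mixtures by polarization. Our transfer theorem, Theorem \ref{transfer}, says that polarization is a bounded operation on statistics that have a stochastic expansion. It is not specific to the bootstrap.

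Several tools are borrowed. Products of different laws are compared with powers of their average, through symmetric polynomials of centered vectors, by Bobkov (2005) and Han and Niles-Weed (2024). Lemma \ref{polar} uses an estimate of that kind. We follow Bhattacharya and Ghosh (1978) in passing from sums to smooth statistics. Our bound on characteristic functions combines conditioning on most of the sample, as in Bickel, G\"otze and van Zwet (1986), with integration by parts in a smooth component, as in Bally and Caramellino (2016).

Section 2 defines the procedure and Section 3 lists the assumptions. Section 4 contains the results for regression. Section 5 treats general estimating equations and states the transfer theorem. The proofs are in Section 6, and Section 7 concludes.

\section{Description of the Iterated Perturbation Bootstrap}

Write $\Psi_i(\te)=\x_i\psi(y_i-\x_i'\te)$. The parameter of interest is $\mathbf L\be$, where $\mathbf L$ is a known $r\times p$ matrix of rank $r$. For a vector $G=(G_1,\dots,G_n)$ of non-negative integers, let $\be(G)$ solve
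\begin{equation}\label{ee}
\sum_{i=1}^nG_i\Psi_i(\te)=\mathbf 0 .
\end{equation}
Let $\mathbf A(G)=\sum_iG_i\,\partial\Psi_i$ and $\mathbf B(G)=\sum_iG_i\Psi_i\Psi_i'$, both evaluated at $\be(G)$, where $\partial\Psi_i$ is the Jacobian. The sandwich variance and the studentized estimator are
\[
\mathbf V(G)=\mathbf L\mathbf A(G)^{-1}\mathbf B(G)\big(\mathbf L\mathbf A(G)^{-1}\big)',\qquad
T(G,\vartheta)=\mathbf V(G)^{-1/2}\big(\mathbf L\be(G)-\vartheta\big).
\]
Roots are chosen measurably, and undefined quantities are set to zero. The original sample corresponds to $G=\one=(1,\dots,1)$.

A new vector $G^*$ is resampled from $G$ by one of two schemes.
\begin{itemize}
\item[(P)] The $G_i^*$ are independent Poisson variables with means $G_i$.
\item[(M)] $G^*$ is multinomial with $n$ trials and probabilities $G_i/n$.
\end{itemize}
We treat two kinds of confidence set together.
\begin{itemize}[leftmargin=2cm]
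\item[Case I.] One-sided intervals: $r=1$, $[y]=y$ and $a_k=k+1$.
\item[Case II.] Symmetric intervals and Wald regions: $r\le p$, $[y]=\|y\|$ and $a_k=2k+2$.
\end{itemize}
Let $\Gamma$ and $\gamma$ be the distribution function and density of $[Y]$ for $Y$ standard normal in $\R^r$. Start from $F_0(x;G)=\Gamma(x)$ and define recursively
\begin{equation}\label{iter}
\begin{split}
U_k(G,\vartheta)&=F_k\big([T(G,\vartheta)];G\big),\\
H_k(u;G)&=\PP_*\big(U_k(G^*,\mathbf L\be(G))\le u\big),\\
F_{k+1}(x;G)&=H_k\big(F_k(x;G);G\big),
\end{split}
\end{equation}
where $\PP_*$ refers to resampling $G^*$ from $G$ with the data fixed. This is the prepivoting of Beran (1987). The confidence set of nominal coverage $\alpha$ after $k$ rounds is
\[
\mathcal C_k(\alpha)=\{\vartheta:U_k(\one,\vartheta)\le\alpha\}.
\]
Thus $k=0$ is the normal approximation, $k=1$ is the bootstrap-$t$ and $k=2$ is the double bootstrap-$t$.

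\begin{rem}
Scheme (M) is Efron's resampling of pairs. The first round of (P) is the perturbation bootstrap with IID Poisson(1) weights; see Babu, Pathak and Rao (1999) for Poisson resampling of IID data. These weights meet the moment conditions of Das and Lahiri (2019), though not their Cram\'er condition, and we weight the squared scores by $G_i$ where they use $(G_i-1)^2$. Over successive rounds the weight of each observation evolves as a critical Galton--Watson process.
\end{rem}

\section{Assumptions}

The design has full rank $p$, and
\[
h=\max_{i\le n}\ \x_i'\Big(\sum_{j=1}^n\x_j\x_j'\Big)^{-1}\x_i
\]
is its largest leverage. The standard normal density, in any dimension, is denoted by $\phi$. For some positive constants $c_0$, $C_0$ and $C_{a,s}$ we assume the following.

\begin{enumerate}[label=(A.\arabic*)]
\item $\psi$ is non-decreasing and infinitely differentiable.
\item The errors are independent, $\E\psi(\epsilon_i)=0$, and $\E\sup_{|v|\le1}|\psi^{(a)}(\epsilon_i+v)|^s\le C_{a,s}$ for all $i$ and all integers $a\ge0$, $s\ge1$.
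\item For each $i$ there is an interval of length $c_0$ in $[-C_0,C_0]$ on which $\psi'\ge c_0$ and on which the law of $\epsilon_i$ dominates $c_0$ times Lebesgue measure.
\item Under scheme (M) only, $n\le C_0h^{-C_0}$.
\end{enumerate}

Nothing else is asked of the design, which may be discrete or unbalanced. For least squares, (A.2) bounds the moments of the errors. For $\psi(x)=\tanh x$ or $x/\sqrt{1+x^2}$ it imposes no moment condition. The smoothness and moment requirements are stronger than those needed at second order. Only finitely many of them enter the proof for a given $k$, but we do not count how many.

Assumption (A.3) takes the place of Cram\'er's condition. Some such assumption is necessary. In a location model with IID two-point errors, $U_k(\one,\beta)$ is a function of a binomial count and has atoms of order $n^{-1/2}$.

\section{Main Results}

\subsection{Rate of the coverage error}

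\begin{thm}\label{main}
Suppose that \emph{(A.1)--(A.4)} hold. Use either scheme, and let $k\ge0$.
\begin{itemize}
\item[\emph{(a)}] There is a constant $C$, depending only on $k$, $p$, $\psi$ and the constants in the assumptions, such that
\[
\sup_{0<\alpha<1}\big|\PP\big(\mathbf L\be\in\mathcal C_k(\alpha)\big)-\alpha\big|\le
\begin{cases}C\,h^{(k+1)/2}&\text{in Case I},\\ C\,h^{k+1}&\text{in Case II}.\end{cases}
\]
\item[\emph{(b)}] For each $\alpha\in(0,1)$ and $K\ge1$ there is a constant $C$, depending also on $\alpha$ and $K$, such that with probability at least $1-Ch^K$ the set $\mathcal C_k(\alpha)$ lies between the two sets
$\{\vartheta:[T(\one,\vartheta)]\le\Gamma^{-1}(\alpha)\mp Ch^{a_0/2}\}$.
\end{itemize}
\end{thm}

\begin{rem}
Suppose that $h=O(n^{-1})$. The symmetric bootstrap-$t$ interval then has error $O(n^{-2})$. The double bootstrap has error $O(n^{-3/2})$ one-sided and $O(n^{-3})$ symmetric. These are the IID rates, but the probability is taken with the design fixed and with $n$ different error laws. By (b), the sets have the same size as the usual Wald sets to first order.
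\end{rem}

\begin{example}\label{exa}
The following computation exhibits the terms that must cancel. Take $x_i=1$ and $\psi(x)=x$, with $|\epsilon_i|$ bounded away from $0$ and $\infty$. Put $\sigma_i^2=\E\epsilon_i^2$ and $\mu_s=n^{-1}\sum_i\E\epsilon_i^s$, and suppose that $\mu_2=1$. The studentized mean is a monotone function of $T_0=\sum_i\epsilon_i/(\sum_j\epsilon_j^2)^{1/2}$. Expanding the $i$th summand in powers of $\epsilon_i$ gives
\[
\E T_0=-\frac{\mu_3}{2\sqrt n}+\frac1{n^{3/2}}\Big\{\frac{3\mu_5}8-\frac{15\mu_3\mu_4}{16}
+\frac{15\mu_3}{16n}\sum_i\sigma_i^4-\frac3{4n}\sum_i\sigma_i^2\,\E\epsilon_i^3\Big\}+O(n^{-5/2}).
\]
The last two terms in braces cannot be estimated consistently. Indeed, if each error law is picked at random from two candidates, the data have the same distribution as an IID sample from their mixture, for which these terms are in general different.
\end{example}

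\subsection{Iterating the wild bootstrap}

Iteration does not produce these gains with every scheme. Consider least squares in the location model $y_i=\beta+\epsilon_i$, in Case I. The wild bootstrap replaces a sample $y$ by $y_i^*=\bar y+W_i(y_i-\bar y)$, with fresh IID multipliers $W_i$. Using this step in \eqref{iter}, with samples in place of weight vectors, defines intervals $\mathcal C_k^{\rm wild}(\alpha)$. Second order correctness calls for $\E W_1=0$ and $\E W_1^2=\E W_1^3=1$. Then $\nu=\E W_1^4\ge2$, since $1=\E W_1(W_1^2-1)\le(\nu-1)^{1/2}$.

\begin{thm}\label{wild}
Let the multipliers have the moments just stated. Let the errors be IID with mean zero and standardized moments $\mu_3,\mu_4$. Suppose that $\epsilon_1$ and $W_1$ are bounded, and that the law of each dominates a positive multiple of Lebesgue measure on some interval. Then for every $k\ge1$, uniformly in $\alpha=\Gamma(z)$,
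\[
\PP\big(\beta\in\mathcal C_k^{\rm wild}(\alpha)\big)=\alpha+n^{-1}e_k(z;\mu_3,\mu_4)\phi(z)+O(n^{-3/2}),
\]
where
\[
e_k(z;\mu_3,\mu_4)=(1-\nu)^{k-1}\mu_4\Big\{\frac{(1-\nu)(z^3-3z)}{12}-\frac{2z^3+z}6\Big\}
+1_{\{k=1\}}\frac{(2+\mu_3^2)(2z^3+z)}4 .
\]
\end{thm}

\begin{rem}
The polynomial $e_k$ is never zero. The largest coverage error therefore has exact order $n^{-1}$ for every $k$. After the second round, each further round multiplies its constant by $\nu-1\ge1$.
\end{rem}

\section{Extension to heterogeneous estimating equations}

Let $\Psi_1,\dots,\Psi_n$ now be any independent, infinitely differentiable random maps from $\R^p$ to $\R^p$, with laws $P_1,\dots,P_n$. Section 2 applies unchanged. A number $m\in[1,n]$ serves as the effective sample size; in regression it is $1/h$.

\begin{enumerate}[label=(B.\arabic*)]
\item $\E\Psi_i(\be)=\mathbf 0$ for every $i$. Under scheme (M), $n\le C_0m^{C_0}$.
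\item $\sum_i\E\sup_{\|\te-\be\|\le c_0}\|\partial^a\Psi_i(\te)\|^s\le C_{a,s}\,m$ for all integers $a\ge0$, $s\ge1$ with $(a,s)\ne(0,1)$.
\item The singular values of $\bar{\mathbf A}=m^{-1}\sum_i\E\,\partial\Psi_i(\be)$ and $\bar{\mathbf B}=m^{-1}\sum_i\E\Psi_i(\be)\Psi_i(\be)'$ are at least $c_0$.
\item For each $i$ in some set $I$ there are a number $b_i\in(0,1]$ and a smooth, possibly random, map $\Psi_i(\te;u)$, $0\le u\le1$, such that:
\begin{enumerate}[label=(\roman*)]
\item $P_i$ dominates $c_0$ times the law of $\Psi_i(\cdot\,;u)$ with $u$ drawn independently and uniformly;
\item for every $a\ge0$, the derivatives of order $a$ in $(\te,u)$ are bounded by $C_{a,1}b_i$ at $\te=\be$;
\item $\sum_{I}b_i^2\le C_0m$, and $\sum_I\E\inf_u\big(e'\partial_u\Psi_i(\be;u)\big)^2\ge c_0m$ for all unit vectors $e$.
\end{enumerate}
\item If \eqref{ee} has a solution with non-singular Jacobian within distance $m^{-1/4}$ of $\be$, then $\be(G)$ is such a solution.
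\end{enumerate}

Assumption (B.4) says that enough of the scores have a continuous component. Assumption (B.5) selects the consistent root, and it is automatic for a convex objective function.

\subsection{Transfer of accuracy from IID sampling}

Let $\mathscr W=\{\lambda\in\R^n:\|\lambda-\one\|\le1/2\}$, with the extra constraint $\sum_i\lambda_i=n$ under (M). Each $\lambda\in\mathscr W$ defines a sampling experiment $\PP_\lambda$. Under (M), it consists of $n$ IID draws from the mixture $\sum_i\lambda_iP_i/\sum_i\lambda_i$. Under (P), the number of draws is instead Poisson with mean $\sum_i\lambda_i$. The actual experiment $\PP$ makes exactly one draw from each $P_i$.

A \emph{monomial} $f(\Psi)$ is a non-empty product of coordinates of $\Psi(\be),\partial\Psi(\be),\partial^2\Psi(\be),\dots$. Fix a finite list of monomials that includes the coordinates of $\Psi(\be)$. In any of the experiments, let $Z$ be the vector with coordinates
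\[
Z(f)=m^{-1/2}\Big(\sum_{\Psi\text{ in the sample}}f(\Psi)-\sum_{i=1}^n\E f(\Psi_i)\Big).
\]
Let $\bar{\mathbf V}=\mathbf L\bar{\mathbf A}^{-1}\bar{\mathbf B}(\mathbf L\bar{\mathbf A}^{-1})'$. The linear part of the studentized estimator is
\[
\bar\Lambda Z=-m^{-1/2}\,\bar{\mathbf V}^{-1/2}\mathbf L\bar{\mathbf A}^{-1}\sum_{\Psi\text{ in the sample}}\Psi(\be).
\]

\begin{thm}\label{transfer}
Suppose that \emph{(B.1)--(B.4)} hold. Let $R=\bar\Lambda Z+m^{-1/2}\Pi(Z)$, where $\Pi$ is an $\R^r$-valued polynomial whose degree and coefficients are bounded by $D$. For every $N\ge1$, every convex Borel set $B\subset\R^r$ and every affine function $\ell$,
\[
\big|\PP(R\in B)-\PP_{\one}(R\in B)\big|\le C\sup_{\lambda\in\mathscr W}\big|\PP_\lambda(R\in B)-\ell(\lambda)\big|+Cm^{-N/2}.
\]
Here $C$ depends only on $N$, $D$, $p$, the list of monomials and the constants in the assumptions. In particular, for every $\alpha$,
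\[
\big|\PP(R\in B)-\alpha\big|\le(C+1)\sup_{\lambda\in\mathscr W}\big|\PP_\lambda(R\in B)-\alpha\big|+Cm^{-N/2}.
\]
\end{thm}

\begin{rem}
Suppose that a symmetric event has probability exactly $\alpha$ under IID sampling from every mixture. Comparing coefficients of $\lambda_1\cdots\lambda_n$ shows that it has probability $\alpha$ under $\PP$. For arbitrary events this argument is unstable. If the design points are distinct, a tie among them is almost certain under every $\PP_\lambda$ and impossible under $\PP$. The theorem shows that the argument is stable, with a constant free of $n$, for the statistics that arise from Taylor expansion.
\end{rem}

\subsection{Rate of the coverage error}

\begin{thm}\label{general}
Suppose that \emph{(B.1)--(B.5)} hold. Use either scheme, let $k\ge0$, and put $a=a_k$. Then both parts of Theorem \ref{main} hold with $h=1/m$. Moreover, uniformly in $\alpha=\Gamma(x)$,
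\[
\PP\big(\mathbf L\be\in\mathcal C_k(\alpha)\big)=\alpha+\big\{m^{-a/2}q_a(x)+m^{-(a+1)/2}q_{a+1}(x)\big\}\gamma(x)+O\big(m^{-(a+2)/2}\big).
\]
The polynomials $q_a,q_{a+1}$ have bounded degrees and coefficients. They depend on $P_1,\dots,P_n$ only through the pooled law $n^{-1}\sum_iP_i$.
\end{thm}

\begin{rem}
When $m=n$, an IID sample from the pooled law also satisfies (B.1)--(B.4). So heterogeneity leaves even the leading constant of the coverage error unchanged. Each round pushes the inestimable terms of Example \ref{exa} back along with the others, and they always remain smaller by a factor $1/n$ than the bound in part (a).
\end{rem}

\begin{rem}
For least squares with $n$ independent clusters, take $\Psi_i(\te)=\mathbf X_i'(\mathbf y_i-\mathbf X_i\te)$ and $m=n$. Suppose that the cluster sizes and regressors are bounded and that $n^{-1}\sum_i\mathbf X_i'\mathbf X_i\ge c_0\mathbf I_p$. Suppose also that the error vectors have mean zero, uniformly bounded moments of each order, and densities bounded below on a fixed cube. Then the assumptions hold; for (B.4), move one randomly chosen error of the cluster across the cube. The symmetric pairs cluster bootstrap-$t$ therefore has error $O(n^{-2})$, with discrete regressors and non-identical clusters allowed. This supplies conditions of the kind sought by Gafarov and Ura (2026).
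\end{rem}

\section{Proofs}

We work in the setting of Section 5 and put $\delta=m^{-1/2}$, which may be assumed small. Since $[T]$ is unchanged when the rows of $\mathbf L$ are orthonormalized, we take $\mathbf L\mathbf L'=\mathbf I_r$. The constants $c,C$, and those implied by ``bounded'' and $O(\cdot)$, depend only on $p$, the constants in the assumptions, and the fixed integers and exponents under discussion.

A quantity is \emph{negligible} if it is $O(\delta^K)$ for every $K$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. By Markov's inequality, the conditional probability of such an event, given any $\sigma$-field, exceeds $1-\delta^K$ w.o.p.\ for each $K$.

Let $G^{(0)}=\one$ and let $G^{(j+1)}$ be resampled from $G^{(j)}$. These vectors are independent of the data. Let $\mathscr F_j$ be generated by the data and $G^{(0)},\dots,G^{(j)}$. Under (M), a bounded number of resampled vectors has the law that it has under (P) conditioned on all totals being $n$. The same is true of the numbers of draws from $P_1,\dots,P_n$ under $\PP_\lambda$. The conditioning event has probability at least $cn^{-C}$, which by (B.1) exceeds a power of $\delta$. Hence
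\begin{equation}\label{PM}
\text{a non-negative variable with negligible mean under (P) has negligible mean under (M).}
\end{equation}

Define vectors indexed by monomials by
\[
M^{(j)}(f)=\delta^2\sum_iG_i^{(j)}f(\Psi_i),\qquad M_\lambda(f)=\delta^2\sum_i\lambda_i\E f(\Psi_i),
\]
and put $\bar M=M^{(-1)}=M_{\one}$ and $Z^{(j)}=(M^{(j)}-\bar M)/\delta$. We extend such vectors linearly in $f$. Only boundedly many coordinates are in use at any time. By (B.2), $\sum_i\E|f(\Psi_i)|^s\le Cm$ for $s\ge2$. Assumptions (B.1)--(B.2), the Cauchy--Schwarz inequality, Rosenthal's inequality and \eqref{PM} give
\begin{equation}\label{basic}
\|\bar M\|\le C,\qquad\|M_\lambda-\bar M\|\le C\delta,\qquad\|Z^{(j)}\|\le\delta^{-\eta}\ \text{ w.o.p., for each }\eta>0 .
\end{equation}
The last bound also holds for $Z$ under $\PP_\lambda$.

Three centered sums $S$ will occur:
\[
Z\ \text{ under }\PP;\qquad Z-(M_\lambda-\bar M)/\delta\ \text{ under }\PP_\lambda;\qquad Z^{(j+1)}-Z^{(j)}\ \text{ given }\mathscr F_j .
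\]
Each has the form
\begin{equation}\label{lyap}
S=\delta\sum_iY_i,\qquad Y_i\text{ independent and centered},\qquad\delta^2\sum_i\E\|Y_i\|^s\le C\quad(2\le s\le s_0),
\end{equation}
for any fixed $s_0$, the third one w.o.p. For the second and third sums, the summands are the $n$ draws under (M). Under (P) they are the contributions of each $P_i$, or of each unit of weight in $G^{(j)}$. The moment bounds follow from \eqref{basic}.

Put $\rho=0$ under (P) and $\rho=m/n$ under (M). For $a\ge2$ the second and third sums have $a$th cumulant $\delta^{a-2}\kappa_a(M)$, with $M=M_\lambda$ and $M=M^{(j)}$ respectively, where
\begin{equation}\label{cum}
\kappa_a(M)(f_1,\dots,f_a)=\sum_\pi(-\rho)^{|\pi|-1}(|\pi|-1)!\prod_{E\in\pi}M\Big(\prod_{s\in E}f_s\Big).
\end{equation}
The sum runs over the partitions of $\{1,\dots,a\}$, and $0^0=1$.

We need three lemmas. The first is the algebraic core of the paper.

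\begin{lemma}\label{polar}
Let $Q$ be a polynomial of degree at most $D$ in $d$ coordinates of $Z$. For every affine $\ell$,
\[
|\E Q-\E_{\one}Q|\le C(d,D)\sup_{\lambda\in\mathscr W}|\E_\lambda Q-\ell(\lambda)|.
\]
\end{lemma}

\begin{proof}
Multiply out and group repeated indices. This writes $Q$ as a linear combination of sums of $f_1(\Psi^1)\cdots f_a(\Psi^a)$ over ordered $a$-tuples of distinct members of the sample. Here $0\le a\le D$, and the $f_s$ come from a list of at most $C(d,D)$ functions. Under (M) the sample size is always $n$. In that case we may take $a\le n$ and center each $f_s$ at its pooled mean, because a constant factor only produces a sum of lower order.

Let $u_f=(\E f(\Psi_i))_{i\le n}$, and let $\mathscr V\subset\R^n$ be the span of these vectors. Its dimension is at most $C(d,D)$, and under (M) it is orthogonal to $\one$. Let $\mathcal L$ be the linear functional on polynomials in $\lambda$ that deletes every term divisible by some $\lambda_i^2$ and then evaluates at $\lambda=\one$. A sum over $a$-tuples has expectation
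\[
\mathcal L\prod_{s\le a}u_{f_s}'\lambda\quad\text{under }\PP,\qquad\qquad c_a\prod_{s\le a}u_{f_s}'\lambda\quad\text{under }\PP_\lambda .
\]
Here $c_a=1$ under (P), and $c_a=n(n-1)\cdots(n-a+1)/n^a\ge a!/a^a$ under (M).

Write $\E_\lambda Q=\sum_aQ_a(\lambda-\one)$, where $Q_a$ is homogeneous of degree $a$ and depends only on the projection onto $\mathscr V$. Then
\[
\E Q=\sum_ac_a^{-1}\mathcal L\,Q_a(\lambda-\one).
\]
Under (P) this is linearity. Under (M) it holds because $u_f'\lambda=u_f'(\lambda-\one)$, so that the sums over $a$-tuples make up exactly $Q_a$. The term $a=0$ equals $\E_{\one}Q$ and the term $a=1$ vanishes.

For a unit vector $u$ we have, as power series in $z$,
\[
\mathcal L\,e^{zu'(\lambda-\one)}=\prod_i(1+zu_i)e^{-zu_i}=\exp\Big\{\sum_{s\ge2}\frac{(-1)^{s-1}z^s}s\sum_iu_i^s\Big\}.
\]
Since $|\sum_iu_i^s|\le1$, it follows that $|\mathcal L(u'(\lambda-\one))^a|\le C(a)$. The $a$th powers of linear forms span the forms of degree $a$ on $\mathscr V$. Therefore $|\mathcal LQ_a(\lambda-\one)|$ is at most $C(d,D)$ times the largest coefficient of $Q_a$ in an orthonormal basis of $\mathscr V$. For $a\ge2$ these are also coefficients of the polynomial $v\mapsto\E_{\one+v}Q-\ell(\one+v)$ on $\mathscr V$. By equivalence of norms, they are at most $C(d,D)$ times its largest absolute value on $\|v\|\le1/2$.
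\end{proof}

Given symmetric arrays $\kappa_2,\kappa_3,\dots$, define the \emph{formal expectation} $\fE$ of a polynomial in $S$ by the moment--cumulant formula, with first cumulant $0$ and $a$th cumulant $\delta^{a-2}\kappa_a$. Here $\delta$ is an indeterminate and all other coefficients are held fixed.

\begin{lemma}\label{edge}
Let $R=\Lambda S+\sum_{l=1}^D\delta^l\Pi_l(S)$, where $S\in\R^d$, the $\Pi_l$ are polynomials of degree at most $D$, and $\Lambda\kappa_2\Lambda'=\mathbf I_r$.
\begin{itemize}
\item[\emph{(a)}] There are polynomials $p_0=1,p_1,p_2,\dots$ such that $\fE\,\omega(R)=\sum_l\delta^l\int\omega p_l\phi$ for every polynomial $\omega$. The degree of $p_l$ is bounded in terms of $l$ and $D$. Its coefficients are polynomials in those of $\Lambda$, the $\Pi$'s and the $\kappa$'s.
\item[\emph{(b)}] Given $N$, there are $\eta\in(0,1/12)$, $K$ and $s_0$, depending only on $N,D,d,r$, with the following property. Let $S$ satisfy \eqref{lyap} and have cumulants $\delta^{a-2}\kappa_a$. Suppose that $\Lambda$ and the $\Pi_l$ have bounded coefficients, and that
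\begin{equation}\label{cramer}
\int_{\delta^{-3\eta}\le\|t\|\le\delta^{-K}}|\E e^{\ii t'R}|\,dt\le\delta^K .
\end{equation}
Then $\PP(R\in B)=\sum_{l<N}\delta^l\int_Bp_l\phi+O(\delta^N)$, uniformly over convex Borel sets $B$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The formal series $\fE e^{\ii t'R}$ equals
\begin{equation}\label{formal}
\exp\Big\{\ii\sum_l\delta^lt'\Pi_l(-\ii\partial_\xi)\Big\}\exp\Big\{\sum_{a\ge2}\frac{\delta^{a-2}\kappa_a(\ii\xi,\dots,\ii\xi)}{a!}\Big\}\bigg|_{\xi=\Lambda't}.
\end{equation}
Its coefficient of $\delta^l$ is a polynomial in $t$ times $e^{-\|t\|^2/2}$. This is the Fourier transform $\hat p_l$ of a function $p_l\phi$ of the stated kind. Now compare Taylor coefficients in $t$.

(b) Take $K=N+r+1$. By \eqref{lyap}, $\delta^2\E\|Y_i\|^2\le(\delta^4\E\|Y_i\|^4)^{1/2}\le C\delta$. So for $\|\xi\|\le\delta^{-1/4}$ every factor of $\E e^{\ii\xi'S}$ is close to $1$, and the derivatives of $\log\E e^{\ii\xi'S}$ of order $a\in[2,s_0]$ are $O(\delta^{a-2})$. By Taylor's formula, $\E e^{\ii\xi'S}$ agrees there with the second exponential in \eqref{formal}, expanded through $\delta^{K-1}$, up to $O(\delta^K(1+\|\xi\|)^C)$. The same holds for any fixed number of derivatives if $s_0$ is large.

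Next expand $e^{\ii t'(R-\Lambda S)}$ to $K$ terms. The remainder has mean $O(\delta^K\|t\|^K)$, since $S$ has bounded moments. The terms retained give derivatives of $\E e^{\ii\xi'S}$ at $\xi=\Lambda't$. Hence
\[
\Big|\E e^{\ii t'R}-\sum_{l<K}\delta^l\hat p_l(t)\Big|\le C\delta^K(1+\|t\|)^{C_1},\qquad\|t\|\le\delta^{-3\eta},
\]
where $C_1$ depends only on $K$ and $D$. Choose $\eta<1/12$ with $3\eta(C_1+r)\le1$.

Let $\tilde R=R+\delta^{N+r}Y$, with $Y$ an independent standard normal vector. Its characteristic function is within $C\delta^{N+r}$ of $\sum_{l<K}\delta^l\hat p_l$ in $L^1$. This follows from the last display for small $t$, from \eqref{cramer} for intermediate $t$, and from the Gaussian factor for $\|t\|\ge\delta^{-K}$. The density of $\tilde R$ is therefore uniformly within $C\delta^{N+r}$ of $\sum_{l<K}\delta^lp_l\phi$. Integrate over the ball of radius $1/\delta$ and use Markov's inequality outside it. This proves the expansion for $\tilde R$ over all Borel sets.

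Finally, $\|\tilde R-R\|\le\delta^N$ w.o.p. For convex $B$, the integral of $(1+\|y\|)^C\phi(y)$ over the $\delta^N$-neighborhood of the boundary of $B$ is $O(\delta^N)$ [Bhattacharya and Rao (1986), Corollary 3.2]. So the expansion passes to $R$.
\end{proof}

The next lemma verifies \eqref{cramer} at every level of resampling, although the weights are lattice and $Z$ may have lattice coordinates.

\begin{lemma}\label{high}
Fix $D,K,j$ and $\eta\in(0,1/3)$. Let $\mathscr C$ be the class of maps $R(z)=\bar\Lambda z+\Pi(z)$, where $\Pi$ is a polynomial of degree at most $D$ whose non-constant coefficients are bounded by $\delta^{3/4}$. Suprema below are over $R\in\mathscr C$ and $\delta^{-3\eta}\le\|t\|\le\delta^{-K}$.
\begin{itemize}
\item[\emph{(a)}] $\sup|\E e^{\ii t'R(Z)}|$ is negligible under $\PP$, and uniformly under the $\PP_\lambda$.
\item[\emph{(b)}] $\sup|\E(e^{\ii t'R(Z^{(j+1)})}\mid\mathscr F_j)|$ has negligible mean.
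\end{itemize}
\end{lemma}

\begin{proof}
Fix $R$ and $t$, and a smooth density $\chi$ with compact support in $(0,1)$. By (B.4)(i), a draw from $P_i$, $i\in I$, can be generated by first tossing a coin with success probability $c$. On success the draw is $\Psi_i(\cdot\,;\zeta_i)$, where $\zeta_i$ is independent with density $\chi$.

Let $J$ be the set of $i\in I$ that occur exactly once in the sample and whose coin succeeded. In (b) the sample is $G^{(j+1)}$ and we write $Z=Z^{(j+1)}$. In that case we also resample an independent second vector $\tilde G$ from $G^{(j)}$, with corresponding $\tilde Z$, and keep in $J$ only those $i$ with $\tilde G_i=0$. Let $\mathscr G$ be generated by all the randomness except $(\zeta_i)_{i\in J}$. We shall show that, uniformly in $R$ and $t$,
\begin{equation}\label{claim}
\E\big|\E(e^{\ii t'R(Z)}\mid\mathscr G)\big|\quad\text{is negligible.}
\end{equation}

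This gives (a). In (b), $\tilde Z$ is $\mathscr G$-measurable, so \eqref{claim} shows that
\[
\E\big|\E(e^{\ii t'R(Z)}\mid\mathscr F_j)\big|^2=\E e^{\ii t'R(Z)-\ii t'R(\tilde Z)}
\]
is negligible. The constant term of $R$ is irrelevant. Cover $t$ and the other coefficients by a grid of mesh $\delta^{K'}$. The size of the grid is a power of $1/\delta$, so the maximum over it has negligible mean. On the event $\|Z\|\le1/\delta$, moving to the nearest grid point changes the phase by $O(\delta^{K'-K-D-1})$. Since $K'$ is arbitrary, (b) follows.

By \eqref{PM} it suffices to prove \eqref{claim} under (P). Then the events $\{i\in J\}$, $i\in I$, are independent with probabilities at least $c$. Write $t'\bar\Lambda Z=\delta\|t\|\sum e'\Psi(\be)$, where the sum is over the sample and $c\le\|e\|\le C$. Call $i$ \emph{good} if $\inf_u|e'\partial_u\Psi_i(\be;u)|\ge c_1b_i$. For $c_1$ small, (B.4)(ii)--(iii) give $\sum_Ib_i^2\,\PP(i\text{ is good})\ge cm$.

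Let $J_1$ be the set of good elements of $J$, and put $s_i=\delta\|t\|b_i\le\delta\|t\|$. Then
\[
\E\sum_{J_1}\min(s_i^2,1)\ge\frac{c\|t\|^2}{\max(1,\delta^2\|t\|^2)}\ge c\delta^{-6\eta}.
\]
By Chernoff's bound this sum exceeds $\delta^{-\eta}$ w.o.p. On that event we choose a $\mathscr G$-measurable set $J_2\subset J_1$ as follows.
\begin{itemize}
\item[(1)] If some $i\in J_1$ has $s_i\ge\delta^{-\eta}$, take $J_2=\{i\}$.
\item[(2)] Otherwise take $J_2$ with $\delta^{-\eta}\le\sum_{J_2}\min(s_i^2,1)\le2\delta^{-\eta}$. Then $\sum_{J_2}s_i^2\le2\delta^{-3\eta}\le2\|t\|$.
\end{itemize}

Condition on everything except $(\zeta_i)_{i\in J_2}$. Then $Z=z+\Delta$, where $z$ is fixed and $\Delta=\sum_{J_2}\Delta_i(\zeta_i)$ has independent centered terms. The function $\Delta_i$ and each of its derivatives are $O(\delta b_i)$. In case (1), $\|\Delta\|\le C\delta$. In case (2), Hoeffding's inequality bounds every $L^s$ norm of $\Delta$ by
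\[
C\|t\|^{-1}\Big(\sum_{J_2}s_i^2\Big)^{1/2}\le C\|t\|^{-1/2}.
\]
In view of \eqref{basic}, $\|z\|\le\delta^{-1/(4D)}$ w.o.p. For such $z$,
\[
t'R(Z)=t'R(z)+\xi'\Delta+\Pi_2(\Delta),\qquad\xi=\bar\Lambda't+O(\delta^{1/2}\|t\|),
\]
where $\Pi_2$ has only terms of degree at least two, with coefficients $O(\delta^{1/2}\|t\|)$. For $i\in J_2$, goodness shows that the first derivative of $\xi'\Delta_i$ is at least $cs_i$ in absolute value. All its derivatives are $O(s_i)$.

In case (1) the whole phase obeys the same bounds as a function of $\zeta_i$. Integrating by parts $K'$ times against $\chi$ bounds the conditional expectation by $Cs_i^{-K'}\le C\delta^{\eta K'}$, for any $K'$.

In case (2) we first note that
\[
|\E e^{\ii\xi'\Delta_i}|\le\exp\{-c\min(s_i^2,1)\}.
\]
For $s_i$ above a large constant this follows from one integration by parts. For bounded $s_i$, write $1-|\E e^{\ii\xi'\Delta_i}|^2$ as the mean of $1-\cos\xi'(\Delta_i(\zeta)-\Delta_i(\tilde\zeta))$ over two independent copies of $\zeta_i$. Then restrict to $c\le|\zeta-\tilde\zeta|\le2c$, with $c$ small.

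Every $L^s$ norm of $\Pi_2(\Delta)$ is $O(\delta^{1/2})$. So, at a cost $O(\delta^{K'/2})$, we may replace $e^{\ii\Pi_2(\Delta)}$ by a polynomial in $\Delta$ of degree at most $DK'$ with coefficients $O(\delta^{-C})$. Split $J_2$ into $DK'+1$ blocks, each with $\sum\min(s_i^2,1)\ge c\delta^{-\eta}$, and expand this polynomial in the block sums. Every term omits some block. By independence, that block contributes a factor of modulus at most $\exp(-c\delta^{-\eta})$, and the other factors have bounded moments. As $K'$ is arbitrary, \eqref{claim} follows.
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}

Under $\PP$, the vector $\bar\Lambda Z$ has covariance $\mathbf I_r$ by (B.1). Under $\PP_\lambda$, we have $Z=S+O(1)$ with a non-random shift, which $\bar\Lambda$ annihilates by (B.1). Also $\Sigma_\lambda=\mathbf{Cov}_\lambda(\bar\Lambda S)=\mathbf I_r+O(\delta)$ by \eqref{basic} and \eqref{cum}. So $R$ equals $\Sigma_\lambda^{-1/2}\bar\Lambda S$ plus $\delta$ times a polynomial in $S$ with bounded coefficients. Lemma \ref{edge} therefore applies in every experiment, with \eqref{cramer} supplied by Lemma \ref{high}(a).

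Let $D'$ bound the degrees of $p_0,\dots,p_{N-1}$ in all the experiments. Let $\omega_B$ be the projection of $1_B$, in $L^2(\phi)$, on the polynomials of degree at most $D'$. Its coefficients are bounded, and $\int_Bp_l\phi=\int\omega_Bp_l\phi$ for $l<N$. The two parts of Lemma \ref{edge} now give
\[
\PP(R\in B)=\E\,\omega_B(R)+O(\delta^N),\qquad\PP_\lambda(R\in B)=\E_\lambda\,\omega_B(R)+O(\delta^N),
\]
with the same polynomial $\omega_B$. Apply Lemma \ref{polar} to $Q=\omega_B(R)$. \qed

\subsection{Proof of Theorem \ref{general}}

Fix the final number of rounds $k_0$ and put $N=a_{k_0}+2$. Call a function of $M$ \emph{regular} if it depends on boundedly many coordinates and has bounded derivatives of each order on a ball of radius $c$ around $\bar M$. In Case II the variable $x$ ranges over $[0,\infty)$. Put $\be^{(j)}=\be(G^{(j)})$, $\be^{(-1)}=\be$ and $T^{(j)}=T(G^{(j)},\mathbf L\be^{(j-1)})$.

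\medskip\noindent\emph{Step 1: reduction to a smooth function of sums.}
Let $\tilde\Psi(v)$ be the Taylor polynomial of degree $N+3$ of $v\mapsto\Psi(\be+v)$. For fixed $v$ its coordinates are linear combinations of monomials. By (B.1), (B.3) and the implicit function theorem, the equation $M(\tilde\Psi(v))=\mathbf 0$ has a regular solution $v(M)$ with $v(\bar M)=\mathbf 0$. Assumption (B.1) also gives
\begin{equation}\label{same}
v(M_\lambda)=\mathbf 0\qquad\text{for all }\lambda\in\mathscr W .
\end{equation}
Let $\mathbf V(M)$ be the sandwich formed from $M(\partial\tilde\Psi(v))$ and $M(\tilde\Psi(v)\tilde\Psi(v)')$ at $v=v(M)$, and put
\[
\tau(M^*,M)=\mathbf V(M^*)^{-1/2}\mathbf L\big(v(M^*)-v(M)\big).
\]

By Rosenthal's inequality and \eqref{PM}, the sums of suprema in (B.2), weighted by $G^{(j)}$ and taken without expectations, are $O(m)$ w.o.p. Consider the two maps
\[
v\mapsto\delta^2\sum_iG_i^{(j)}\Psi_i(\be+v)\qquad\text{and}\qquad v\mapsto M^{(j)}(\tilde\Psi(v)).
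\]
W.o.p.\ their Jacobians are within $c_0/2$ of $\bar{\mathbf A}$ on a ball of radius $c$, and their common value at $\mathbf 0$ is $O(\delta^{1-\eta})$. Each therefore has exactly one root in the ball, of size $O(\delta^{1-\eta})$. By (B.5), the first root is $\be^{(j)}-\be$.

For $\eta$ small and $v=O(\delta^{1-\eta})$, the two maps differ by $O(\delta^{N+2})$. So do their Jacobians and the corresponding averages of $\Psi\Psi'$. It follows that
\begin{equation}\label{smooth}
T^{(j)}=\delta^{-1}\tau(M^{(j)},M^{(j-1)})+O(\delta^{N+1})\quad\text{w.o.p.}
\end{equation}
In particular $\|T^{(j)}\|\le\delta^{-\eta}$ w.o.p., for each $\eta>0$.

\medskip\noindent\emph{Step 2: formal expansions.}
A \emph{correction} is a finite sum $g(x;M)=x+\sum_{l\ge1}\delta^lw_l(x;M)$, where each $w_l$ is a polynomial in $x$ with regular coefficients. In Case II we require that only even $l$ occur and that each $w_l$ is odd in $x$. Corrections are closed under composition. Let $\tilde g=g$ in Case I, and $\tilde g(y;M)=y\,g(\|y\|;M)/\|y\|$ in Case II. Then $\tilde g$ is a polynomial in $y$, and $[\tilde g(y;M)]=g([y];M)$ for $\|y\|\le\delta^{-\eta}$ if $\eta$ is small.

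Since $\tau(M,M)=0$, the expression
\begin{equation}\label{stat}
\tilde g\big(\delta^{-1}\tau(M+\delta S,M);\,M+\delta S\big)
\end{equation}
is smooth in $\delta$ at $0$. Let $R_g(S;M)=\Lambda(M)S+\sum_{l=1}^N\delta^l\Pi_l(S;M)$ be its Taylor polynomial in $\delta$. The $\Pi_l$ are polynomials in $S$ with regular coefficients. The remainder is $O(\delta^{N+1}(1+\|S\|)^C)$ when $\delta\|S\|\le c$. Implicit differentiation gives, with $v=v(M)$,
\[
\Lambda(M)S=-\mathbf V(M)^{-1/2}\mathbf L\,M(\partial\tilde\Psi(v))^{-1}S(\tilde\Psi(v)).
\]
Thus $\Lambda(\bar M)=\bar\Lambda$. Since $M(\tilde\Psi(v))=\mathbf 0$, formula \eqref{cum} gives $\Lambda(M)\kappa_2(M)\Lambda(M)'=\mathbf I_r$.

Apply Lemma \ref{edge}(a) to $R_g$ with the arrays $\kappa_a(M)$. For $l\ge1$ we have $\int p_l\phi=0$, and so
\[
\int_{[y]\le x}p_l\phi=q_l^g(x;M)\gamma(x)
\]
for a polynomial $q_l^g$ with regular coefficients, which is odd in Case II. In Case I this follows by expanding $p_l$ in Hermite polynomials. In Case II, the spherical average of $p_l$ is an even polynomial with $\gamma$-mean zero. All such polynomials are spanned by $(x^{2s+1}\gamma)'/\gamma=(2s+r)x^{2s}-x^{2s+2}$, $s\ge0$. Put
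\[
\mathcal E_g(x;M)=\Gamma(x)+\gamma(x)\sum_{l=1}^{N-1}\delta^lq_l^g(x;M).
\]
For every polynomial $\omega$, even in Case II, integration by parts gives
\begin{equation}\label{test}
\fE\,\omega([R_g])=\int\omega\gamma-\sum_{l\ge1}\delta^l\int\omega'q_l^g\gamma .
\end{equation}
These identities determine the $q_l^g$. We record three facts, valid for all $M$ near $\bar M$.

\smallskip
(F1) \emph{In Case II, $q_l^g=0$ for odd $l$.} The substitution $(\delta,S)\to(-\delta,-S)$ preserves $\fE$ and changes the sign of \eqref{stat}. Hence \eqref{test} is even in $\delta$.

\smallskip
(F2) \emph{If a correction $g_+$ equals $g+\delta^aw$ plus higher powers of $\delta$, where $a<N$, then $q_l^{g_+}=q_l^g$ for $l<a$ and $q_a^{g_+}=q_a^g-w$.} Indeed, $\omega([R_{g_+}])-\omega([R_g])$ equals $\delta^a(\omega'w)([\Lambda S])$ plus higher powers. At $\delta=0$ the formal moments of $\Lambda S$ are standard normal. Now use \eqref{test}.

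\smallskip
(F3) \emph{There is a correction $\hat g$ with $\Gamma(\hat g(x;M))=\mathcal E_g(x;M)+O(\delta^N)$ for $|x|\le\delta^{-\eta}$, if $\eta$ is small. If $q_l^g=0$ for $l<a$, where $a<N$, then $\hat g=x+\delta^aq_a^g$ plus higher powers.} To construct $\hat g=x+w$, solve
\[
w+\sum_{s\ge2}\frac{w^s\gamma^{(s-1)}}{s!\,\gamma}=\sum_{l\ge1}\delta^lq_l^g
\]
successively for the coefficients of $\delta,\dots,\delta^{N-1}$ in $w$. In Case I, $\gamma^{(s-1)}/\gamma$ is a polynomial. In Case II, $x^{s-1}\gamma^{(s-1)}/\gamma$ is an even polynomial, so by (F1) the solution has the required parities. The Taylor remainder is at most $C\delta^N(1+|x|)^Ce^{-x^2/4}$ on the stated range.

\medskip\noindent\emph{Step 3: validity of the expansions.}
Fix a correction $g$ and let $X_g^{(j)}=g([T^{(j)}];M^{(j)})$. By \eqref{basic} and \eqref{smooth}, with $Z^{(-1)}=0$,
\begin{equation}\label{poly}
X_g^{(j)}=\big[R_g(Z^{(j)}-Z^{(j-1)};M^{(j-1)})\big]+O(\delta^N)\quad\text{w.o.p.}
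\end{equation}
If $M=\bar M+\delta z_0$ with $\|z_0\|\le\delta^{-\eta}$ and $\eta$ small, then the map $z\mapsto R_g(z-z_0;M)$ belongs to a class $\mathscr C$ as in Lemma \ref{high}. By part (b) of that lemma, Lemma \ref{edge}(b) applies conditionally on $\mathscr F_j$, w.o.p. Since $\mathcal E_g$ is Lipschitz in $x$, we obtain
\begin{equation}\label{boot}
\sup_x\big|\PP(X_g^{(j+1)}\le x\mid\mathscr F_j)-\mathcal E_g(x;M^{(j)})\big|\le C\delta^N\quad\text{w.o.p.}
\end{equation}

We turn to the actual experiment, whose cumulants are not given by \eqref{cum}. Put $R=R_g(Z;\bar M)$. Under $\PP_\lambda$ we have $\bar M+\delta Z=M_\lambda+\delta S$. By \eqref{same}, the expression \eqref{stat} takes the same value at $(Z,\bar M)$ and at $(S,M_\lambda)$. Hence $R=R_g(S;M_\lambda)+O(\delta^N)$ w.o.p., and Lemmas \ref{edge}(b) and \ref{high}(a) give
\[
\PP_\lambda([R]\le x)=\mathcal E_g(x;M_\lambda)+O(\delta^N)
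\]
uniformly in $x$ and $\lambda$.

Suppose now that $q_l^g$ vanishes identically for $1\le l<N-2$. Then the second derivatives of $\mathcal E_g$ in $M$ are $O(\delta^{N-2})$. The vector $M_\lambda$ is affine in $\lambda$ and within $C\delta$ of $\bar M$. So $\mathcal E_g(x;M_\lambda)$ is within $C\delta^N$ of an affine function of $\lambda$. Theorem \ref{transfer} and \eqref{poly} yield
\begin{equation}\label{real}
\sup_x\big|\PP(X_g^{(0)}\le x)-\mathcal E_g(x;\bar M)\big|\le C\delta^N .
\end{equation}

\medskip\noindent\emph{Step 4: iteration.}
Let $g_0(x;M)=x$ and $g_{k+1}=\hat g_k\circ g_k$. We claim that, for $k\le k_0$,
\begin{equation}\label{vanish}
q_l^{g_k}\equiv0\qquad\text{for }1\le l<a_k .
\end{equation}
For $k=0$ this is empty in Case I and follows from (F1) in Case II. Assume it for some $k<k_0$. By (F3), $g_{k+1}=g_k+\delta^{a_k}q_{a_k}^{g_k}$ plus higher powers. By (F2), $q_l^{g_{k+1}}=0$ for $l\le a_k$. In Case II, (F1) also removes the term $l=a_k+1$. This proves \eqref{vanish}.

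Next we show by induction on $k\le k_0$ that there is $\eta_k>0$ such that, for every fixed $j$,
\begin{equation}\label{ind}
\sup_{|x|\le\delta^{-\eta_k}}\big|F_k(x;G^{(j)})-\Gamma(g_k(x;M^{(j)}))\big|\le C\delta^N\quad\text{w.o.p.}
\end{equation}
We need a continuity property. The $x$-derivative of $\mathcal E_g$ is $\gamma(1+\delta w)$, for a polynomial $w$ with bounded coefficients. By H\"older's inequality, its integral over a set of $\Gamma$-measure $u$ is at most $u+C\delta u^{1-1/N}$ in absolute value. Hence
\begin{equation}\label{mod}
u\mapsto\mathcal E_g(\Gamma^{-1}(u);M)\ \text{ changes by }O(\delta^N)\text{ when }u\in[0,1]\text{ changes by }O(\delta^N).
\end{equation}

For $k=0$, \eqref{ind} is trivial. If it holds for $k$, then for every $j$
\begin{equation}\label{UX}
U_k(G^{(j)},\mathbf L\be^{(j-1)})=\Gamma(X_{g_k}^{(j)})+O(\delta^N)\quad\text{w.o.p.}
\end{equation}
Use \eqref{UX} at level $j+1$, together with \eqref{boot} and \eqref{mod}. W.o.p.\ and uniformly in $u\in[0,1]$, we get
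\[
H_k(u;G^{(j)})=\mathcal E_{g_k}(\Gamma^{-1}(u);M^{(j)})+O(\delta^N).
\]
Substitute $u=F_k(x;G^{(j)})$ and apply \eqref{ind}, \eqref{mod} and (F3). For $|x|\le\delta^{-\eta_{k+1}}$ with $\eta_{k+1}$ small,
\[
F_{k+1}(x;G^{(j)})=\mathcal E_{g_k}\big(g_k(x;M^{(j)});M^{(j)}\big)+O(\delta^N)=\Gamma\big(g_{k+1}(x;M^{(j)})\big)+O(\delta^N).
\]
This completes the induction.

Take $k=k_0$. By \eqref{vanish}, the bound \eqref{real} applies to $g_k$. With \eqref{UX} at $j=0$ and \eqref{mod}, it gives
\[
\PP\big(\mathbf L\be\in\mathcal C_k(\alpha)\big)=\mathcal E_{g_k}(\Gamma^{-1}(\alpha);\bar M)+O(\delta^{a_k+2}).
\]
Only the terms $l=a_k$ and $l=a_k+1$ are present, and their construction used the laws $P_i$ only through $\bar M$. This proves the expansion and part (a).

For part (b), note that $F_k(\cdot\,;\one)$ is non-decreasing. By \eqref{ind} it equals $\Gamma+O(\delta^{a_0})$ w.o.p.\ near $x_\alpha=\Gamma^{-1}(\alpha)$. Since $\gamma(x_\alpha)>0$, for $C$ large we have
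$F_k(x_\alpha-C\delta^{a_0};\one)<\alpha<F_k(x_\alpha+C\delta^{a_0};\one)$ w.o.p. \qed

\subsection{Proof of Theorem \ref{main}}

Put $m=1/h$, which lies in $[1,n]$. The procedure is equivariant under linear changes of the parameter. We may therefore assume that $\sum_i\x_i\x_i'=m\mathbf I_p$, and then $\|\x_i\|\le1$.

Assumption (B.1) follows from (A.2) and (A.4). Assumption (B.2) follows from (A.2), because $\sum_i\|\x_i\|^{(a+1)s}\le pm$ whenever $(a+1)s\ge2$. By (A.1) and (A.3), $\E\psi'(\epsilon_i)$ and $\E\psi^2(\epsilon_i)$ are bounded below, which gives (B.3).

Let $[t_i,t_i+c_0]$ be the interval in (A.3). Take $I=\{i:\x_i\ne\mathbf 0\}$, $b_i=\|\x_i\|$ and
\[
\Psi_i(\te;u)=\x_i\psi\big(t_i+c_0u-\x_i'(\te-\be)\big).
\]
Then $|e'\partial_u\Psi_i(\be;u)|\ge c_0^2|e'\x_i|$, and (B.4) holds with new constants. Finally, the solutions of \eqref{ee} are the minimizers of a convex function. A solution with non-singular Jacobian is thus the only solution, which gives (B.5). Theorem \ref{general} now applies. \qed

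\subsection{Proof of Theorem \ref{wild}}

We use Steps 1--3 above with $m=n$, $\rho=1$ and $N=3$. Then \eqref{real} holds for every correction. Its polynomials $q_1^g,q_2^g$ are the formal Edgeworth polynomials for IID sampling from the pooled law. We use only corrections whose coefficients are polynomials in the standardized moments $\mu_3,\mu_4$ of $M$.

Let $y^{(j)}$ be the sample after $j$ wild resampling steps, with standardized sample moments $\hat\mu_3,\hat\mu_4$. It is bounded, and by Hoeffding's inequality its sample variance is bounded below w.o.p. Given such a sample, $y^{(j+1)}$ satisfies (B.1)--(B.5) with fixed constants and true parameter $\bar y^{(j)}$. For (B.4), take $b_i=1$ and let $W_i$ move across its interval. The pooled law of $y^{(j+1)}$ has standardized moments $(\hat\mu_3,\nu\hat\mu_4)$.

Applying \eqref{real} conditionally, we obtain \eqref{boot} with $\mu_4$ replaced by $\nu\mu_4$ in $\mathcal E_g$. The induction leading to \eqref{ind} and \eqref{UX} is then unchanged, provided the same replacement is made in $\hat g_k$. So the coverage probability is $\mathcal E_{g_k}(z;\bar M)+O(\delta^3)$ for the resulting corrections $g_k$. It remains to compute their polynomials.

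For the studentized mean, Hall (1992, Section 2.6) gives
\[
q_1^{g_0}=\frac{\mu_3(2x^2+1)}6,\qquad
q_2^{g_0}=\frac{(\mu_4-3)(x^3-3x)}{12}-\frac{\mu_3^2(x^5+2x^3-3x)}{18}-\frac{x^3+3x}4 .
\]
If $\nu$ were $1$ and the coefficients of $g_1$ were frozen at their population values, both polynomials of $g_1$ would vanish, by the construction in (F3). Two terms of order $\delta^2$ must be added to this frozen statistic.

The factor $\nu$ adds $\delta^2(\nu-1)\mu_4(x^3-3x)/12$. The fluctuation of the sample skewness adds $\delta^2\Delta\,(2x^2+1)/6$. Here $\Delta$ is the normalized sum of the influence function $e^3-3e-\tfrac32\mu_3(e^2-1)-\mu_3$, with $e$ the standardized error. Under the Gaussian law obtained at $\delta=0$, the mean of $\Delta$ given $\Lambda S=x$ is $(\mu_4-3-\tfrac32\mu_3^2)x$. As in (F2), identity \eqref{test} gives $q_1^{g_1}=0$ and
\[
q_2^{g_1}=\frac{(1-\nu)\mu_4(x^3-3x)}{12}-\frac{(\mu_4-3-\frac32\mu_3^2)(2x^3+x)}6=e_1(x;\mu_3,\mu_4).
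\]

Suppose that $q_1^{g_k}=0$ and $q_2^{g_k}=e_k$. Then $g_{k+1}=g_k+\delta^2e_k(x;\mu_3,\nu\mu_4)$ plus higher powers. By (F2), $q_1^{g_{k+1}}=0$ and
\[
q_2^{g_{k+1}}=e_k(x;\mu_3,\mu_4)-e_k(x;\mu_3,\nu\mu_4)=e_{k+1}(x;\mu_3,\mu_4).
\]
The theorem follows by induction. \qed

\section{Conclusion}

For smooth M-estimators, heteroscedasticity of unknown form places no limit on the order of accuracy of the bootstrap. Iterating Poisson perturbations or the pairs bootstrap gives the IID rates with the design held fixed, and the leading error depends only on the pooled law. Iterating the wild bootstrap does not. By the transfer theorem, other IID corrections with a stochastic expansion also remain valid for heterogeneous samples, as long as their accuracy is uniform over nearby mixtures.

The results concern fixed $p$ and $k$ and exact bootstrap probabilities. Non-smooth scores, growing dimension, Monte Carlo error and the minimal moment conditions are not treated here.

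\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Babu, G. J., Pathak, P. K. and Rao, C. R. (1999). Second-order correctness of the Poisson bootstrap. \emph{Ann. Statist.} 27, 1666--1683.

Bally, V. and Caramellino, L. (2016). Asymptotic development for the CLT in total variation distance. \emph{Bernoulli} 22, 2442--2485.

Beran, R. (1987). Prepivoting to reduce level error of confidence sets. \emph{Biometrika} 74, 457--468.

Beran, R. (1988). Prepivoting test statistics: a bootstrap view of asymptotic refinements. \emph{J. Amer. Statist. Assoc.} 83, 687--697.

Bhattacharya, R. N. and Ghosh, J. K. (1978). On the validity of the formal Edgeworth expansion. \emph{Ann. Statist.} 6, 434--451.

Bhattacharya, R. N. and Rao, R. R. (1986). \emph{Normal Approximation and Asymptotic Expansions.} Krieger.

Bickel, P. J., G\"otze, F. and van Zwet, W. R. (1986). The Edgeworth expansion for $U$-statistics of degree two. \emph{Ann. Statist.} 14, 1463--1484.

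Bobkov, S. G. (2005). Generalized symmetric polynomials and an approximate de Finetti representation. \emph{J. Theoret. Probab.} 18, 399--412.

Chen, S. X. (1993). On the accuracy of empirical likelihood confidence regions for linear regression model. \emph{Ann. Inst. Statist. Math.} 45, 621--637.

Das, D. and Lahiri, S. N. (2019). Second order correctness of perturbation bootstrap M-estimator of multiple linear regression parameter. \emph{Bernoulli} 25, 654--682. arXiv:1605.01440.

Djogbenou, A. A., MacKinnon, J. G. and Nielsen, M. \O. (2019). Asymptotic theory and wild bootstrap inference with clustered errors. \emph{J. Econometrics} 212, 393--412.

Gafarov, B. and Ura, T. (2026). Refined cluster robust inference. arXiv:2603.24786.

Hall, P. (1986). On the bootstrap and confidence intervals. \emph{Ann. Statist.} 14, 1431--1452.

Hall, P. (1992). \emph{The Bootstrap and Edgeworth Expansion.} Springer.

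Hall, P. and Martin, M. A. (1988). On bootstrap resampling and iteration. \emph{Biometrika} 75, 661--671.

Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.

Jin, Z., Ying, Z. and Wei, L. J. (2001). A simple resampling method by perturbing the minimand. \emph{Biometrika} 88, 381--390.

Lahiri, S. N. (1992). Bootstrapping M-estimators of a multiple linear regression parameter. \emph{Ann. Statist.} 20, 1548--1570.

Liu, R. Y. (1988). Bootstrap procedures under some non-i.i.d.\ models. \emph{Ann. Statist.} 16, 1696--1708.

Liu, R. Y. and Singh, K. (1995). Using i.i.d.\ bootstrap inference for general non-i.i.d.\ models. \emph{J. Statist. Plann. Inference} 43, 67--75.

Mammen, E. (1993). Bootstrap and wild bootstrap for high dimensional linear models. \emph{Ann. Statist.} 21, 255--285.

McCarthy, D., Zhang, K., Brown, L. D., Berk, R., Buja, A., George, E. I. and Zhao, L. (2018). Calibrated percentile double bootstrap for robust linear regression inference. \emph{Statist. Sinica} 28, 2565--2589.

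Mykland, P. A. (1995). Dual likelihood. \emph{Ann. Statist.} 23, 396--421.

Wu, C. F. J. (1986). Jackknife, bootstrap and other resampling methods in regression analysis. \emph{Ann. Statist.} 14, 1261--1295.

\endgroup
\end{document}
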